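# "Classical" polynomials on the unit circle for an arbitrary generalized derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all measures on the unit circle whose orthogonal polynomials stay orthogonal under all powers of some operator $\mathcal Dz^n=\mu_nz^{n-1}$. Nothing is assumed about the measure or about the nonzero numbers $\mu_n$. The largest family on the list is the elliptic family of Tsujimoto and Zhedanov. The list also contains a new explicit family with a dense point spectrum. For Laurent biorthogonal polynomials and strictly nonlocal $\mathcal D$, one application of $\mathcal D$ already forces the moments to be of Frobenius or (basic) hypergeometric type, unless one of their tails is geometric.

## 1 Introduction

In this paper we classify the polynomials orthogonal on the unit circle (OPUC) which remain orthogonal under repeated action of a generalized derivative $\mathcal Dz^n=\mu_nz^{n-1}$. Tsujimoto and Zhedanov [1] used the Frobenius determinant to build elliptic Laurent biorthogonal polynomials (LBP) with this property. Their family extends that of [2] and contains OPUC with a dense point spectrum.

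We turn this existence result into a necessary and sufficient one. Our main result, Proposition 3, lists all such measures, with both the measure and the operator unknown. One family on the list, (4.7), has a dense point spectrum and appears to be new. Further explicit examples with such a spectrum were asked for in [3].

In [1] the "classical" property is defined by a single application of $\mathcal D$. Propositions 4 and 5 give a converse to [1] under this weaker definition, for LBP and for OPUC. They require $\mathcal D$ to be strictly nonlocal, as the elliptic derivative is, and the moments to have no geometric tail. The one-step problem without these two hypotheses is not settled here.

The earlier characterizations known to us restrict the operator. The case $\mathcal D=\partial_z$ is treated in [4] for OPUC and in [5] for LBP. OPUC satisfying hypergeometric-type differential equations are classified in [6]. On the real line the problem with arbitrary $\mathcal D$ was posed in [7]. It was studied in [8], which contains the analog of our relation (8.1), an analysis of local operators and an elliptic example.

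Our equation (3.3) is a discrete form of the Fay identity. Analytic and formal solutions of such equations are known [9, 10], but on the integers there are additional ones. The dimension counts of Section 8 are in the spirit of linear versions of Freiman's theorem [11].

## 2 Biorthogonal polynomials and the "classical" property

Let $\mathcal L$ be a functional with moments $c_n=\mathcal L\{z^n\}$, $n\in\mathbb Z$, and nonzero Toeplitz determinants. Its monic LBP are defined by $\mathcal L\{P_nz^{-k}\}=h_n\delta_{kn}$ for $0\le k\le n$, where $h_n\neq0$.

If $\mathcal L$ is given by a positive measure of infinite support on the unit circle, we get OPUC $\Phi_n$. They satisfy
$$\Phi_n=z\Phi_{n-1}+B_n\Phi_{n-1}^*,\qquad B_n=\Phi_n(0),\qquad \Phi_n^*(z)=z^n\bar\Phi_n(1/z).\tag{2.1}$$
We consider measures up to a positive factor. They correspond bijectively to sequences with $|B_n|<1$, $n\geq1$ [12]. A rotation replaces $B_n$ by $\epsilon^nB_n$ with $|\epsilon|=1$. The pull-back under $z\mapsto z^d$ has the parameter $B_n$ in position $dn$ and zeros elsewhere.

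Let $\mu_0=0$ and $\mu_n\ne0$ for $n\geq1$. As in [1], LBP are *$\mathcal D$-classical* if $\mathcal DP_n=\mu_n\tilde P_{n-1}$ for some LBP $\tilde P_n$. We call a measure *completely classical* if, for some $\mathcal D$, there are OPUC $\Phi_n^{(j)}$, $j\geq0$, such that
$$\Phi^{(0)}_n=\Phi_n,\qquad \mathcal D\Phi_n^{(j)}=\mu_n\Phi_{n-1}^{(j+1)}.$$

There is a simple sufficient condition. Suppose that probability measures of infinite support have moments $c^{(j)}_n$ with
$$c^{(j)}_{i-k}-c^{(j)}_ic^{(j)}_{-k}=K_j\,\mu_i\bar\mu_k\,c^{(j+1)}_{i-k},\qquad i,k\geq0.\tag{2.2}$$
Then $K_j\neq0$, as the case $i=k=1$ shows. Multiply (2.2) by the coefficient of $z^i$ in $\Phi^{(j)}_n$ and sum over $i$. The left side vanishes for $1\le k<n$, so $\mathcal D\Phi_n^{(j)}=\mu_n\Phi_{n-1}^{(j+1)}$.

## 3 Szegő recurrence and a three-term equation

Put $[n]!=\mu_1\cdots\mu_n$. The relations $\mathcal D\Phi_n^{(j)}=\mu_n\Phi_{n-1}^{(j+1)}$ are equivalent to
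$$\Phi_n^{(j)}(z)=\sum_{k+l=n}\frac{[n]!}{[k]!\,[l]!}\,B_l^{(j+k)}z^k,\qquad B_l^{(j)}=\Phi_l^{(j)}(0).\tag{3.1}$$
Introduce the variables
$$g_k=\frac1{\mu_k},\qquad f_k^N=\frac{\overline{[k-1]!}}{[k]!}\,B_k^{(N-k)},\qquad 1\le k\le N,\tag{3.2}$$
where $N$ is an upper index. Take the coefficient of $z^k$ in (2.1) for $\Phi^{(j)}_n$, with $n=k+l$ and $N=j+n$. After multiplication by $[k-1]!\,\overline{[l-1]!}/[n]!$ it becomes
$$g_kf_l^N=g_{k+l}f_l^{N-1}+f_{k+l}^N\overline{f_k^{N-1}},\qquad k,l\geq1,\quad k+l\le N.\tag{3.3}$$
We arrive at

**Proposition 1.** *Completely classical measures, together with their operators $\mathcal D$, correspond bijectively to the solutions of (3.3) with $|f_k^N|<|g_k|$.*

Below, the word "solution" includes this inequality. If no $f_1^N$ vanishes, (3.3) with $k=1$ shows that a solution is determined by the sequences $g_k$ and $f_1^N$. The symmetries
$$g_k\to\lambda\omega^kg_k,\qquad f_k^N\to\bar\lambda\epsilon^k\omega^{Nk}f_k^N,\qquad \lambda\ne0,\quad|\omega|=|\epsilon|=1,\tag{3.4}$$
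preserve (3.3). They multiply $B^{(0)}_k$ by $(\epsilon\bar\lambda/\lambda)^k$, so they only rotate the measure.

We abbreviate
$$f_k=f_k^N,\quad e_k=f_k^{N-1},\quad n=k+l,\quad G_k=|g_k|^2,\quad \rho_k^N=G_k-|f_k^N|^2>0.$$
Combine (3.3) with the same equation for $k$ and $l$ interchanged. Eliminating $e_k$, eliminating $f_n$, and subtracting squared moduli give, respectively,
$$\bar g_lf_n\bar f_k=g_k\bar g_nf_l-\rho_n^Ne_l,\tag{3.5}$$
$$g_kf_l\bar e_l-g_lf_k\bar e_k=g_n\big(|e_l|^2-|e_k|^2\big),\tag{3.6}$$
$$G_l\big(\rho_k^N-\rho_n^N\big)-G_k\big(\rho_l^N-\rho_n^N\big)=\rho_n^N\big(\rho_k^{N-1}-\rho_l^{N-1}\big).\tag{3.7}$$

Using (3.3) twice, we also get
$$g_jg_kf_l=g_jg_{k+l}e_l+g_{j+k+l}e_{k+l}\bar e_k+f_{j+k+l}\bar e_j\bar e_k.$$
The left side and the last term are symmetric in $j$ and $k$. Hence so is the sum of the other two terms. Taking $j=l=1$ and raising $N$ by one, we find
$$f_{k+1}\bar f_k-f_2\bar f_1=\psi_kf_1,\qquad \psi_k=\frac{g_2g_k-g_1g_{k+1}}{g_{k+2}},\qquad k<N.\tag{3.8}$$
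The constants $\psi_k$ do not depend on $N$.

## 4 Completely classical measures from the Frobenius determinant

For $0\le p<1$ put
$$\theta(x)=\sin x\prod_{k\geq1}\frac{(1-p^ke^{2ix})(1-p^ke^{-2ix})}{(1-p^k)^2},\qquad \phi_y(x)=\frac{\theta(x+y)}{\theta(x)\theta(y)}.$$
We also admit $\theta(x)=x$. Let $w$ be real with $\theta(nw)\neq0$ for $n\geq1$. Let $\alpha$ be purely imaginary and $\beta_j=\beta+j\alpha$. Following [1], set
$$g_n=\phi_\alpha(nw),\qquad c_n^{(j)}=\frac{\phi_{\beta_j}(nw+\alpha)}{\phi_{\beta_j}(\alpha)}.\tag{4.1}$$
The Frobenius determinant of order two [1, Section 5] reads
$$\phi_\beta(\alpha)\phi_\beta(\alpha+x-y)-\phi_\beta(\alpha+x)\phi_\beta(\alpha-y)=\phi_\beta(\alpha)\frac{\theta(x)\theta(y)}{\theta(x+\alpha)\theta(y-\alpha)}\,\phi_{\beta+\alpha}(\alpha+x-y).$$
This is (2.2). Moreover $f_1^N=-g_1c_1^{(N-1)}=-\phi_{\beta_N}(w)$.

Put $q=e^{2iw}$, $a=e^{2i\alpha}$ and $b=-e^{2i\beta}$. Kronecker's series (see [1, Section 7]) is
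$$\phi_\beta(x)=-2i\sum_{k\in\mathbb Z}\frac{e^{2ikx}}{1+bp^k},\qquad p<|e^{2ix}|<1.$$
It gives the measures of [1],
$$\sum_{k\in\mathbb Z}\frac{a^k}{1+bp^k}\,\delta_{q^k},\qquad 0<p<a<1,\quad b>0,\tag{4.2}$$
and, in the limit $p=0$,
$$\frac{\delta_1}{1+b}+\sum_{k\geq1}a^k\delta_{q^k},\qquad 0<a<1,\quad b>-1.\tag{4.3}$$
The step $j\to j+1$ replaces $b$ by $ab$, so positivity persists. The value $b=0$, that is $\beta=i\infty$, gives the geometric distribution of [3].

For $\theta(x)=x$, $\alpha=isw$ and $\beta/\alpha>0$, the moments are proportional to $s/(s-in)+\alpha/\beta_j$. This is the case $d=1$ of
$$e^{-s\{t\}}dt+b\,\delta_1,\qquad s\in\mathbb R,\quad b>0,\quad d\geq1,\tag{4.4}$$
where $z=e^{it}$ and $\{t\}$ is the remainder of $t$ modulo $2\pi/d$.

There are further solutions of (2.2). Take $\eta_0>0$ and one of the following sets of data:

(A) $d\geq2$, $\kappa=1$, $s_n=s/n$, $u_N=\eta_0+N$;

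(B) $d=2$, $\kappa=\cosh\eta$, $s_n=\sinh\eta\cot nw$, $u_N=\sinh(\eta_0+N\eta)/\sinh\eta$, where $\eta>0$ and $w/\pi$ is irrational.

In both cases
$$u_{N-1}+u_{N+1}=2\kappa u_N,\qquad u_{N-1}u_{N+1}=u_N^2-1.\tag{4.5}$$
With $\mu_0=0$, define
$$\mu_n=\begin{cases}1,&d\nmid n,\\(\kappa+is_n)^{-1},&d\mid n,\end{cases}\qquad u_Nc_n^{(N-1)}=\begin{cases}1,&d\nmid n,\\u_N-u_{N-1}\mu_n,&d\mid n.\end{cases}\tag{4.6}$$
Then (2.2) holds with $K_{N-1}=u_{N-1}u_{N+1}/u_N^2$. To check this, consider which of $i$, $k$, $i-k$ are divisible by $d$.

- If none is, we are in case (A), and (2.2) says $u_N-1=u_{N-1}$.
- If only $i$ or only $k$ is, (2.2) is immediate.
- If only $i-k$ is, (2.2) is the second relation (4.5).
- If all are, (2.2) reduces by (4.5) to $\mu_i+\bar\mu_k-\mu_{i-k}=\mu_i\bar\mu_k(2\kappa-\mu_{i-k})$. This is the addition formula for the cotangent, or its rational limit.

In case (A) the measures are (4.4). In case (B) put $a=e^{-2\eta}$, $q=e^{2iw}$, $b=e^{-\eta_0}$. For even $n$ we have $\mu_n=e^{-\eta}-2\sinh\eta\sum_{k\geq1}a^kq^{kn}$. Hence $c_n^{(0)}$ are the normalized moments of
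$$\frac{\delta_1}{1-b}+\frac{\delta_{-1}}{1+b}+\sum_{k\geq1}a^k\big(\delta_{q^k}+\delta_{-q^k}\big),\qquad 0<a<1,\quad 0<b<1.\tag{4.7}$$
The step $j\to j+1$ replaces $b$ by $b\sqrt a$. So all the measures (4.2)–(4.4) and (4.7) are completely classical.

## 5 Appell solutions

Call a solution *Appell* if $f_k^N=f_k$ does not depend on $N$. Then
$$f_{k+l}\bar f_k=(g_k-g_{k+l})f_l.$$
Suppose that no $f_k$ vanishes, and put $y_k=f_1/f_k$. By (3.4) we may assume $g_1=1$ and $y_2>0$. Writing $g_k-g_{k+2}$ as a sum of two differences gives
$$y_2=\frac{y_{k+2}}{y_{k+1}}+\frac{\bar y_k}{\bar y_{k+1}}.$$
So the $y_k$ are real and $y_{k+2}=y_2y_{k+1}-y_k$, with $y_0=0$ and $y_1=1$. It follows that
$$g_k=\frac{t_k}{y_k},\qquad t_k=y_k-\bar f_1y_{k-1},\qquad t_0=\bar f_1,\qquad B_k=\prod_{j=1}^k\frac{\bar t_{j-1}}{t_j}.$$
Conversely, these formulas solve (3.3), because $y_{k+l-1}y_k-y_{k+l}y_{k-1}=y_l$. There are three cases.

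(i) Let $y_2=p^{1/2}+p^{-1/2}$ with $0<p<1$. Then $t_k$ is proportional to $p^{-k/2}(1-up^{k-1/2})$, where $u=(p^{1/2}-\bar f_1)/(1-p^{1/2}\bar f_1)$. Up to rotation,
$$B_k=p^{k/2}\frac{(\bar up^{-1/2};p)_k}{(up^{1/2};p)_k}.$$
These are the parameters of the Pastro weight [13]
$$\left|\frac{(p^{1/2}z;p)_\infty}{(uz;p)_\infty}\right|^2dt,\qquad |u|<1.\tag{5.1}$$
We also admit $p=0$. This is the Poisson weight, which comes from the Appell solution $g_k=1$, $f_2=f_3=\dots=0$.

(ii) Let $y_2=2$. Up to rotation, $B_k=(\bar u)_k/(u+1)_k$ with $u=\bar f_1/(1-\bar f_1)$. These are the parameters of Askey's weight [14]
$$|(1-z)^u|^2dt,\qquad \operatorname{Re}u>-1/2.\tag{5.2}$$

(iii) Let $y_2=2\cos w$. Then $w/\pi$ is irrational, so $y_{k-1}/y_k$ is unbounded above and below. But
$$\rho_k=1-|f_1|^2+\big(y_2|f_1|^2-2\operatorname{Re}f_1\big)\frac{y_{k-1}}{y_k}$$
is positive, so $\operatorname{Re}(1/f_1)=\cos w$. As $|f_1|<1$, we get $\bar f_1=\sin\alpha/\sin(w+\alpha)$ with $\alpha$ imaginary. We choose the sign of $w$ so that $\operatorname{Im}\alpha>0$. After (3.4) we have $g_k=\phi_\alpha(kw)$ and $f_1=-\phi_{i\infty}(w)$, with $p=0$. This is the geometric distribution.

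Any Appell solution can be spread out. Place $g_k$, $f_k$ in position $dk$, and put $g=1$, $f=0$ elsewhere. Equation (3.3) still holds, so the pull-backs of these measures are completely classical too.

## 6 Reduction to two types of solutions

We first examine the zeros. For $N\geq2l$, equation (3.3) with $k=l$ and the inequality $|f_{2l}|<|g_{2l}|$ show that $f_l^N=0$ if and only if $f_l^{N-1}=0$. Let $\Sigma$ be the set of $l$ such that $f_l^N\ne0$ for $N\geq2l-1$.

By (3.3), $k,k+l\in\Sigma$ implies $l\in\Sigma$. So $\Sigma$ is empty or consists of the first $J\le\infty$ multiples of some $d$. For large $N$,
$$f_l/e_l=g_{k+l}/g_k\qquad\text{if } l\in\Sigma,\ k+l\notin\Sigma.\tag{6.1}$$

Suppose $2\le J<\infty$. With $l=d$, (6.1) shows that $g_{k+d}/g_k$ is a constant $\zeta$ for $k\geq Jd$. With $l=2d$ it gives $g_{(J+1)d}/g_{(J-1)d}=\zeta^2$. Hence $g_{Jd}/g_{(J-1)d}=\zeta=f_d/e_d$. Now (3.3) gives $f_{Jd}\bar e_{(J-1)d}=0$, a contradiction.

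Suppose $1\notin\Sigma$. Then all $f_1^N$ vanish, and $f_l^N=(g_{l+1}/g_1)f_l^{N-1}$ for all $N>l$. So $B_l=0$ outside $\Sigma$. An empty $\Sigma$ gives the Lebesgue measure, and $J=1$ gives a pull-back of the Poisson weight.

If $1\notin\Sigma$ and $J=\infty$, then (6.1) gives $f_{jd}/e_{jd}=\zeta^j$, where $\zeta=g_{k+d}/g_k$ for all $k$ not divisible by $d$. By (3.3) with $k=l=d$, the modulus $|f_{2d}^N|$ is constant. Thus $|\zeta|=1$, and by (3.4) we may take $\zeta=1$. Then $(g_{dk},f_{dk})$ is an Appell solution without zeros. The remaining $g_k$ have period $d$ and contribute only a rotation in (3.2). So the measure is a rotated pull-back of one found in Section 5.

Suppose $\Sigma=\{1\}$. For $N\geq3$ we have $f_2^N=0$ and $f_1/e_1=g_2/g_1=g_3/g_2$. For $N=3$ the equations with $k+l=3$ read $f_3\bar e_2=0$ and $g_3e_2+f_3\bar e_1=0$. Hence $f_2^N=0$ for $N=2$ as well. By (3.3) with $k=1$, all $f_l^N$ with $l\geq2$ vanish. This is the Poisson weight.

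From now on $\Sigma=\mathbb N$. We shall use the following fact twice.

(∗) *If $f_1^N$ is constant for large $N$, then the solution is Appell.*

Indeed, $f_2^N$ is then constant for $N\geq N_0$ by (3.3). By (3.8) and induction, $f_k^N$ is a nonzero constant for $N\geq\max(N_0,k)$. Finally, (3.5) with $k=1$ expresses $f^{N-1}$ through $f^N$ by a formula independent of $N$. So the constancy descends to all $N$.

Normalize $g_1=1$ and put $\xi_N=f_1^N/f_1^{N-1}$. Then
$$f_2\bar e_1=e_1(\xi_N-g_2).\tag{6.2}$$
Comparing (3.8) with (3.5) for $l=1$, we see that the numbers $(\rho_n^N-\rho_2^N)/\xi_N$, $n\geq2$, do not depend on $N$.

*Case 1: one of these numbers is nonzero.* By (3.4) we can make $\xi_N$ real for large $N$. Then (6.2) gives $\rho_2^N=\xi_N(2\operatorname{Re}g_2-\xi_N)$. Hence
$$\rho_n^N=\xi_N(\chi_n-\xi_N),\qquad n\geq2,$$
with real constants $\chi_n$ that are not all equal.

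Choose $k,l\geq2$ with $\chi_k\ne\chi_l$, and put $\chi=\chi_{k+l}$. By (3.7), $\xi_{N-1}(\chi-\xi_N)$ is a constant $C$. Since $\rho_{k+l}^N>0$, each $\xi_N$ lies strictly between $0$ and $\chi$. So $C>0$, and the sequence $\xi_N=\chi-C/\xi_{N-1}$ is monotone.

Write $\xi=\xi_N$. From (3.3), (3.8) and (6.2),
$$f_3\bar e_2=e_1(g_2\xi-g_3),\qquad f_3\bar f_2=f_1(\xi-g_2+\psi_2).\tag{6.3}$$
The phase $e_1/\bar e_1$ is constant, so (6.2) also gives $e_2/f_2=(\xi_{N-1}-g_2)/(\xi-g_2)$. Therefore
$$(g_2\xi-g_3)(\xi-\bar g_2)=\xi(\xi-g_2+\psi_2)\Big(\frac C{\chi-\xi}-\bar g_2\Big).$$
This equation fails at $\xi=0$, so it has finitely many roots. Being monotone, $\xi_N$ is eventually constant. Then so are $|f_2|$ and $|f_3|$, and by (6.3) so is $|f_1|$. Thus $\xi_N=\pm1$. By (3.4) and (∗), we may take the solution to be Appell.

*Case 2: $\rho_n^N=\rho^N$ for $2\le n\le N$.* We claim that also $\rho_1^N=\rho^N$. By (3.7),
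$$G_l(\rho_1^N-\rho^N)=\rho^N(\rho_1^{N-1}-\rho^{N-1}),\qquad 2\le l<N.$$
So the claim holds for all $N\geq2$ or for none. Suppose it holds for none. Then $G_l$ and $|f_l^N|$ do not depend on $l\geq2$. Put $\pi_l=f_l\bar e_l/g_l$. For $2\le l\le N-2$, (3.6) gives
$$\pi_l=\pi_2,\qquad g_1g_l(\pi_2-\pi_1)=g_{l+1}\big(|e_2|^2-|e_1|^2\big).$$

If $|f_1^N|=|f_2^N|$ for all large $N$, then $\pi_1=\pi_2$. This gives $G_1=G_2$ and $\rho^N_1=\rho^N$, contrary to our assumption. So $|f_1^N|\ne|f_2^N|$ infinitely often, and $g_{l+1}/g_l$ is constant for $l\geq2$.

Renormalize so that $g_l=1$ for $l\geq2$. Then (3.8) and (3.5) give
$$f_3\bar f_2-f_2\bar f_1=(1-g_1)f_1=\bar g_1(f_3\bar f_2-f_2\bar f_1).$$
Hence $g_1=1$ and $|f_1|=|f_3|=|f_2|$ for all large $N$, a contradiction.

We have proved

**Proposition 2.** *Every solution either gives a rotated pull-back of a measure of Section 5, or is of Frobenius type. The latter means that $\Sigma=\mathbb N$ and $|f_k^N|^2=G_k-\rho^N$ for $1\le k\le N$.*

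## 7 Solutions of Frobenius type and the complete list

For a solution of Frobenius type, (3.5) and (3.8) give
$$\bar g_1(f_{k+1}\bar f_k-f_2\bar f_1)=(g_k\bar g_{k+1}-g_1\bar g_2)f_1,\tag{7.1}$$
$$g_{k+2}(g_k\bar g_{k+1}-g_1\bar g_2)=\bar g_1(g_2g_k-g_1g_{k+1}).\tag{7.2}$$

*The generic case: $G_1\ne G_2$ and $G_1\neq G_3$.* We construct a cubic curve on which the shifts of $k$ and of $N$ are translations.

Put $\gamma=g_1^2\bar g_2$ and $\tilde\gamma=g_1g_2\bar g_3$. These numbers have different moduli. By (3.4) we may assume that $\tilde\gamma-\gamma$ is real. Define real linear functions $\ell$, $\tilde\ell$ by
$$\tilde\ell-\ell=(\tilde\gamma-\gamma)(1-X/G_1),\qquad \tilde\ell+\ell=\operatorname{Re}(\tilde\gamma+\gamma)\,(1-X/G_2).$$
Then $\tilde\ell^2-\ell^2=(G_3-G_1)(X-G_1)(X-G_2)$. Consider the curve $Y^2=F(X)$, where
$$F=(X-G_1)^2(X-G_2)+\ell^2=(X-G_1)(X-G_2)(X-G_3)+\tilde\ell^2.$$
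It contains $A=(0,i\operatorname{Im}\gamma)$ and $P=(G_1,\ell(G_1))$. The point $P$ is nonsingular, because $\ell(G_1)\ne0$. The line $Y=\ell$ is the tangent at $P$, and $Y=\tilde\ell$ is the chord through $P$ and $2P$. So $X(kP)=G_k$ for $k\le3$.

Let $N\geq3$. Write $\rho=\rho^N$, $\rho'=\rho^{N-1}$ and $\varphi_N=f_1^2\bar f_2\neq0$. By (7.1),
$$\bar f_1\bar f_2f_3=\bar\varphi_N+(\tilde\ell-\ell)(\rho).$$
Taking squared moduli gives $\operatorname{Re}\varphi_N=\ell(\rho)$. Hence $Q_N=(\rho,i\operatorname{Im}\varphi_N)$ lies on the curve.

Let $m$ be the real linear function for which $L=\ell+im$ satisfies $L(0)=\gamma$ and $L(\rho)=\bar\varphi_N$. Equation (3.5) with $k=l=1$ gives $\rho g_1e_1\bar f_1=\gamma(G_1-\rho)-G_1\bar\varphi_N$, that is,
$$g_1e_1\bar f_1=-L(G_1).\tag{7.3}$$
The monic cubic $F+m^2$ vanishes at $0$ and at $\rho$. By (7.3) its value at $G_1$ is $G_1(G_1-\rho)(G_1-\rho')$. Therefore
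$$F+m^2=X(X-\rho)(X-\rho').\tag{7.4}$$

Equation (3.6) with $k=1$, $l=2$ gives
$$G_1g_2e_2\bar f_2-G_2g_1e_1\bar f_1=\tilde\gamma(G_2-G_1).$$
So $g_2e_2\bar f_2=-(\tilde\ell+im)(G_2)=\overline{L(G_2)}$. Together with (7.3) this yields
$$\gamma\,\varphi_{N-1}\bar\varphi_N=L(G_1)^2L(G_2)=L(0)L(\rho)L(\rho').$$
The last equality is trivial if $L$ is constant. Otherwise it holds because, by (7.4), the cubics $(X-G_1)^2(X-G_2)$ and $X(X-\rho)(X-\rho')$ agree at the root of $L$.

Thus $\varphi_{N-1}=L(\rho')$. In particular, (7.3) and (7.4) hold for $N=2$ too, and we then define $Q_1=(\rho',im(\rho'))$. For every $N\geq2$, the line $Y=im(X)$ cuts the curve in $A$, $Q_{N-1}$ and $-Q_N$.

The root $0$ of (7.4) is simple, so $A$ is nonsingular. If one of $Q_{N-1}$, $Q_N$ is singular, then $\rho=\rho'$ and both are. In that event all $Q_N$ coincide, so $|f_1|$ and $e_1\bar f_1$ are constant. By (3.4) and (∗) we are back in Section 5. Otherwise
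$$Q_N=Q_0+NA,\qquad X(Q_N)>X(A),\qquad N\geq1.\tag{7.5}$$

Uniformize the curve by $X=\wp(x)-\wp(\alpha)$, $Y=\wp'(x)/2$, with a possibly degenerate lattice [15]. Let $P$, $A$, $Q_N$ correspond to $w$, $\alpha$, $\beta_N=\beta+N\alpha$.

The nonsingular points with real $X$ and imaginary $Y$ form a group. Its identity component is given by $x\in i\mathbb R$. If there is a second component, $X$ is larger on it. By (7.5), $A$ lies in the identity component, since otherwise every second $Q_N$ would. If this component is a circle, the $Q_N$ do not lie on it, since a progression with step $\alpha$ meets the arc $[-\alpha,\alpha]$. This leaves three possibilities:

- $F$ has three distinct real roots, and the $Q_N$ lie on the second component;
- $F$ has a double root to the left of a simple root;
- $F$ has a triple root.

In each of them $G_1>\rho^N$ and $F(G_1)>0$ place $P$ on the unbounded real branch. So $w$ is real.

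Scale the real period to $\pi$ if it is finite, and choose the sign of $\lambda$ in (3.4) so that $\operatorname{Im}\alpha>0$. The three possibilities correspond to $p>0$, $p=0$ and $\theta(x)=x$. The second component is $\beta\in\pi/2+i\mathbb R$. For imaginary $\beta$ in the last two cases, (7.5) means $\beta/\alpha>0$. These are the parameter ranges of Section 4.

It remains to identify the solution with (4.1). Let $Y=L_{y,y'}(X)$ be the chord through the points $y$ and $y'$. Its slope is $\zeta(y+y')-\zeta(y)-\zeta(y')$, where $\zeta$ is the Weierstrass function. Comparison of zeros and poles gives
$$\phi_y(x)\phi_{-y}(x)=\wp(x)-\wp(y),\qquad \phi_y(x)\phi_{y'}(x)\phi_{-y-y'}(x)=-Y(x)-L_{y,y'}(X(x)).\tag{7.6}$$
So the numbers $\hat g_k=\phi_\alpha(kw)$ satisfy
$$|\hat g_k|^2=X(kP),\qquad \hat g_j\hat g_k\overline{\hat g_{j+k}}=Y(\alpha)+L_{jw,kw}(0).$$
Hence $g_k=\hat g_k$ for $k\le3$, after a choice of $\omega$. The $\hat g_k$ also satisfy (7.2). Indeed, $L_{w,kw}-L_{w,w}$ and $L_{2w,kw}-L_{w,(k+1)w}$ have equal slopes, and they vanish at $X(P)$ and $X((k+2)P)$ respectively.

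Let $k\geq2$, and suppose $jP\ne0$ and $g_j=\hat g_j$ for $j\le k+1$. The bracket on the left of (7.2) vanishes exactly when $L_{w,kw}=L_{w,w}$, that is, when $(k+2)P=0$. But then $|g_2g_k|=G_2\ne G_1=|g_1g_{k+1}|$, which contradicts (7.2). So $(k+2)P\neq0$ and $g_{k+2}=\hat g_{k+2}$.

Finally, (7.3) and (7.6) show that $f_1^N/\phi_{\beta_N}(w)$ is a unimodular constant. By (3.4) we make it $-1$. Since $g_k$ and $f_1^N$ determine the solution, it is (4.1).

*The case $G_1=G_2$.* Normalize $g_1=g_2=1$ and write $x_N=f_1^N$. By (3.6), $f_2/f_1$ is a unimodular constant, which we make $1$. Then (3.3) gives $x_N=x_{N-1}/(1-\bar x_{N-1})$. It follows that $x_N=1-t_Ne^{i\vartheta}$, with $\vartheta$ fixed and
$$t_N=2\cos\vartheta-1/t_{N-1}\le t_{N-1}-2(1-\cos\vartheta).$$
All $t_N$ are positive, because $|x_N|<1$. So $\vartheta=0$, and $u_N=-1/x_N$ satisfies $u_N=u_{N-1}+1$. In particular (4.5) holds with $\kappa=1$.

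*The case $G_1=G_3\ne G_2$.* Normalize $g_1=g_3=1$ and $\kappa=\operatorname{Re}g_2\geq0$. By (3.6) we can also arrange $f_3^N=f_1^N=x_N$. By (7.2) with $k=2$, $g_2$ is not real. By (7.1) with $k=2$, $x_N$ is then real for $N\geq3$.

Equation (3.3) with $k=2$, $l=1$ gives $\bar f_2^N=g_2-x_N/x_{N+1}$ for $N\geq2$. When $x_N$ and $x_{N+1}$ are real, (3.5) gives
$$(1-x_N^2)x_{N-1}=x_N^2/x_{N+1}.$$
Hence all $x_N$ are real. Also $f_2^N=x_N/x_{N-1}-g_2$ by (6.2). So $u_N=-1/x_N$ again satisfies (4.5) for $N\geq2$.

We finish these two cases together. By (4.5),
$$u_N^2+u_{N-1}^2-2\kappa u_Nu_{N-1}=1.\tag{7.7}$$
As $|u_N|>1$, the $u_N$ never change sign. This forces $\kappa\geq1$, and we may assume $u_N>0$. So $u_N$ is as in (A) or (B).

Call an index $k$ *plain* if $g_k=1$ and $f_k^N=x_N$. Call it *special* if $g_k=\kappa+is_k\ne1$ with real $s_k$, and $f_k^N=\xi_N-g_k$. The index $1$ is plain. We have three rules.

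1. If $n-1$ is plain, then (3.3) gives $f_n=\xi_N-g_n$. The relation $|f_n|^2=G_n-1+x_N^2$ and (7.7) give $\operatorname{Re}g_n=\kappa$. So $n$ is special or plain.
2. If $k$ is special and $l$ is plain, then $G_k\neq G_l$. The equations (3.3) for $(k,l)$ and $(l,k)$ therefore determine $g_{k+l}$ and $f_{k+l}$. By (4.5) the values $1$ and $x_N$ satisfy them. So $k+l$ is plain.
3. If $k$ and $l$ are special, then $l-1$ and $k+l-1$ are plain, by rules 1 and 2. Rule 1 and (3.3) now give $s_{k+l}(s_k+s_l)=s_ks_l+1-\kappa^2$.

Let $d$ be the first special index. By these rules, the special indices are exactly the multiples of $d$. If $\kappa=1$, then $s_n=s/n$. If $\kappa>1$, then $d=2$ and $s_n=\sinh\eta\cot nw$. Here $w/\pi$ is irrational, because rule 3 excludes $s_k+s_l=0$. If no index is special, we have (A) with $s=0$.

In every case $g_k$ and $f_1^N$ are those of (4.6). Combining this with Sections 4–6, we obtain our main result.

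**Proposition 3.** *A positive measure of infinite support on the unit circle is completely classical if and only if, up to a rotation and a positive factor, it is one of the following. Here $|q|=1$, $q$ is not a root of unity, and $0<a<1$.*

1. *The elliptic measure $\sum_{k\in\mathbb Z}a^k(1+bp^k)^{-1}\delta_{q^k}$, with $0<p<a$, $b>0$.*
2. *The measure $(1+b)^{-1}\delta_1+\sum_{k\geq1}a^k\delta_{q^k}$, with $b>-1$.*
3. *The measure $(1-b)^{-1}\delta_1+(1+b)^{-1}\delta_{-1}+\sum_{k\geq1}a^k(\delta_{q^k}+\delta_{-q^k})$, with $0<b<1$.*
4. *The piecewise exponential weight with one point mass (4.4).*
5. *The pull-back under $z\mapsto z^d$, $d\geq1$, of the Pastro weight (5.1) with $0\le p<1$, of the weight (5.2), or of the geometric distribution $\sum_{k\geq0}a^k\delta_{q^k}$.*

**Remark.** The polynomials of family 3 are given explicitly by (3.1) and (3.2), with the data (B). One has $f_k^N=-1/u_N$ for odd $k$, and $f_k^N=u_{N-1}/u_N-\sin(kw+i\eta)/\sin kw$ for even $k$.

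## 8 "Classical" LBP for nonlocal operators

We now assume only that $\mathcal DP_n=\mu_n\tilde P_{n-1}$, for LBP with complex moments $c_n$ and $\tilde c_n$. We impose two conditions.

(H1) The operator is *strictly nonlocal*: no nontrivial relation $\sum_{t=0}^Tk_t\mu_{n-t}=0$ with constant coefficients holds for infinitely many $n$.

(H2) Neither $c_n$ nor $c_{-n}$ is, for large $n$, a geometric progression or zero.

The operators (4.1) satisfy (H1), since a nontrivial combination of shifts of $1/\phi_\alpha$ has finitely many zeros modulo periods. Some condition like (H2) is needed: the normalized partial sums of any power series with nonzero coefficients are LBP with $c_n=0$ for $n\geq2$, and they are $\mathcal D$-classical for every $\mathcal D$.

The functional $f\mapsto\tilde{\mathcal L}\{z^{1-b}\mathcal Df\}$ kills $P_n$ for $n>b$, but not $P_b$. Hence
$$\mu_i\tilde c_{i-b}=\sum_{t=0}^bR_{bt}c_{i-t},\qquad R_{bb}\ne0,\qquad i\geq0,\quad b\geq1.\tag{8.1}$$
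The polynomials $R_b(z)=\sum_tR_{bt}z^t$ have no common root $z_0$. Otherwise (8.1) with $i=0$ would give $c_{-t}=c_0z_0^t$.

*The function field.* We identify sequences which agree for large $i$, and put $(Sf)_i=f_{i-1}$. Let $U$, $V$, $W$ be the spans of all shifts of $\mu$, $c$, $\tilde c$. Subscripts $a,b$ restrict the shifts $S^t$ to $a\le t\le b$. By (8.1),
$$U_{a,j}W_{j+1,b}\subset V_{a,b},\qquad V_{0,b}=\mu W_{1,b}+\mathbb Cc.\tag{8.2}$$
By (H1), the nonzero elements of $U$ are invertible. By (H2) and (8.1), $\tilde c\ne0$. So $\dim V_{0,b}\geq b$ for all $b$. It follows that the shifts of $c$ are linearly independent, and so are those of $\tilde c$.

Let $f,f'\in W_{1,b}$ be nonzero. For $a\geq b$, the subspaces $fU_{-a,0}$ and $f'U_{-a,0}$ of $V_{-a,b}$ meet nontrivially. So $f'=f\phi/\phi'$ with nonzero $\phi,\phi'\in U$. Taking $f'=Sf$ shows that $f_i=0$ if and only if $f_{i-1}=0$, for large $i$. Hence the nonzero elements of $W$ are invertible too.

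Let $K$ be the ring of sequences which multiply some subspace of finite codimension in $W_{1,\infty}$ into $W_{1,\infty}$. By (8.2) it contains all ratios of elements of $U$. Conversely, every element of $K$ is a ratio of elements of $W$, and hence of $U$. So $K$ is an $S$-invariant field. It is generated by the shifts of $r=\mu/S\mu$. Since the $R_b$ are coprime, $c\in K\mu\tilde c$.

For nonconstant $k\in K$ and a finite-dimensional space $E$ of sequences,
$$\dim(E+kE)\geq\dim E+\dim_{\mathbb C(k)}\mathbb C(k)E.\tag{8.3}$$
This holds because the increments of $\dim(E+kE+\dots+k^nE)$ do not increase with $n$.

Take $E=W_{a+1,b}$ with $b$ large. By the definition of $K$, it contains a common nonzero multiple of any prescribed finite subset of $K$. So (8.2) and (8.3) give
$$[K:\mathbb C(k)]\le a+1\tag{8.4}$$
for every nonconstant ratio $k$ of elements of $U_{0,a}$. Interchanging the roles of $U$ and $W$ gives the same bound for ratios from $W_{0,a}$.

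Thus $K$ is the function field of a smooth projective curve, and $Sk=k\circ\tau^{-1}$ for an automorphism $\tau$. For large $i$, the $i$th terms of the generators of an affine coordinate ring satisfy their finitely many relations. They define points $x_i=\tau^ix_0$, and each $k\in K$ satisfies $k_i=k(x_i)$ for large $i$. By (H1) this orbit is infinite. So either the curve is elliptic and $\tau$ is a translation, or the curve is rational and we may take $x_n=n$ or $x_n=q^n$.

*Degrees.* Let $\deg E$ be the degree of the linear system $E$ with its base points removed. It is the degree of a generic ratio of two elements of $E$. It is additive under products, and $\dim E\le\deg E+1$. We call $E$ *full* when equality holds. For $\dim E\geq2$ this means that the curve is rational and $E$ is the space $\Pi_{\deg E}$ of all binary forms of that degree.

The degree of $U_{0,a}$ increases strictly with $a$. Otherwise all shifts of $\mu$ would lie in one finite-dimensional linear system. Also, $\deg U_{0,1}=1$ implies $\deg U_{0,a}=a$. The same statements hold for $V$ and $W$. So (8.4) gives
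$$\deg U_{0,a}=a+e_U,\qquad \deg W_{0,a}=a+e_W,\qquad a\geq1,\qquad e_U,e_W\in\{0,1\}.$$

Let $e_U=e_W=0$. The spaces $U_{0,j}W_{j+1,b}$, $0\le j<b$, are full systems of degree $b-1$ and hyperplanes in $V_{0,b}$. If they all coincide, they are spanned by the $S^jR_1(S)c$, so $R_1$ divides $R_b$. This cannot happen for every $b$. Two distinct such hyperplanes meet in a full system of degree $b-2$, and so span one of degree $b$. Hence $\deg V_{0,1}=1$.

Let $e_U+e_W\geq1$. We claim that $V_{0,b}=U_{0,1}W_{2,b}$ for large $b$. Otherwise $E=W_{2,b}$ has $\dim(E+rE)=\dim E+1$, and (8.3) gives $K=\mathbb C(r)$, so $e_U=0$. For large $n$ the system $E+\dots+r^nE$ is then full, of degree $\deg E+n$ and dimension at most $\dim E+n$. So $e_W=0$ as well, a contradiction. The claim gives $\deg V_{0,b}=b-1+e_U+e_W$.

In all cases, therefore, $\deg V_{0,b}=b+e_V$ for $b\geq1$, where $e_V=e_Ue_W$.

*The ratio of moments.* Put $h=S^{-1}c/c\in K$, so that $h(x_n)=c_{n+1}/c_n$ for large $n$. If $e_V=0$, then $h$ is a Möbius function.

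Let $e_V=1$. Then $\deg h=2$, while $1$, $h$, $1/Sh$ span a system of degree $3$. So $h$ has a pole $P$ such that $\tau^{-1}P$ is a zero. On an elliptic curve with $\tau x=x+w$, Abel's theorem now gives
$$h(x)=C\,\frac{\sigma(x+w-P)\,\sigma(x-Q)}{\sigma(x-P)\,\sigma(x+w-Q)}.\tag{8.5}$$

On a rational curve, $U_{0,1}\subset\Pi_2$, $W_{2,b}\subset\Pi_{b-1}$ and $V_{0,b}\subset\Pi_{b+1}$ are hyperplanes. So some nonzero form $\phi\in U_{0,1}$ has $\phi\,\Pi_{b-1}\subset V_{0,b}$. Let $Z$ be its divisor, of degree two. The restriction of $V_{0,b}$ to $Z$ is one-dimensional. We say that $V_{0,b}$ *contracts* $Z$. By (8.2), so does $W_{2,b}$.

The subsystems $V_{0,b-1}$ and $V_{1,b}$ each have a single simple base point. It is not in $Z$, since an element of $V_{0,b}$ vanishing at a point of $Z$ vanishes on all of $Z$. Hence both subsystems contract $Z$. By descent, so do $V_{0,1}$ and, in the same way, $W_{2,3}$.

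A base-point-free hyperplane in $\Pi_n$, $n\geq3$, contracts at most one divisor of degree two. Indeed, the multiples of two independent quadratic forms span all multiples of their greatest common divisor. As $V_{1,b}=SV_{0,b-1}$, we get $\tau Z=Z$.

So $Z$ is a fibre of $h$ supported at fixed points of $\tau$. The value of $h$ on $Z$ is finite and nonzero, because $P$ is not fixed. There are three possibilities.

- If $\tau x=x+1$, then $Z=2\cdot\infty$, and we get (8.5) with $\sigma(x)=x$.
- If $\tau x=qx$ and $Z=0+\infty$, we get (8.5) with $\sigma=\sin$, in a logarithmic coordinate.
- If $\tau x=qx$ and $Z=2\cdot0$ (after inverting $x$ if necessary), then $h=C\frac{(1-\gamma qx)(1-Ax)}{(1-\gamma x)(1-Bx)}$ and $h'(0)=0$.

*Passage to all indices.* Fix a large $I$. For $i\in\mathbb Z$ define $\mathbf c_i,\mathbf m_i,\tilde{\mathbf c}_i\in K$ as the following sequences in $n$:
$$\mathbf c_i=c_I\frac{c_{n+i}}{c_{n+I}},\qquad \mathbf m_i=\mu_I\frac{\mu_{n+i}}{\mu_{n+I}},\qquad \tilde{\mathbf c}_i=\frac{c_I\,\mu_{n+I}\,\tilde c_{n+i}}{\mu_I\,c_{n+I}}.$$
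They satisfy (8.1) for all $i\in\mathbb Z$. For $i\geq I$ their values at $x_0$ are $c_i$, $\mu_i$, $\tilde c_i$. We prove by downward induction that $\mathbf c_j(x_0)=c_j$ and $\tilde{\mathbf c}_j(x_0)=\tilde c_j$ for all $j$.

Assume this for the indices above $j$, and put $\nu_i=R_{i-j,i-j}$. By (8.1), for $i\geq I$ the function $\mathbf m_i\tilde{\mathbf c}_j-\nu_i\mathbf c_j$ is regular at $x_0$, with value $\mu_i\tilde c_j-\nu_ic_j$. If $\mu_i/\nu_i$ is not constant, two of these relations give the claim.

Suppose that $\mu_i/\nu_i$ is constant. Since degrees increase strictly, there is a point $y$ at which all $\mathbf c_i/\mathbf c_j$, $i>j$, vanish. There $\mathbf m_i\tilde{\mathbf c}_j/\mathbf c_j=\nu_i$. Hence $r(\tau^iy)=r(x_i)$ for all large $i$. Finitely many shifts of $r$ generate $K$, so they separate all but finitely many points. Thus $y=x_0$.

It follows that $\mathbf c_j$ has a pole at $x_0$, and therefore so has $\tilde{\mathbf c}_j$. But $(\mathbf m_i/\mu_i-\mathbf m_{i-1}/\mu_{i-1})\tilde{\mathbf c}_j$ vanishes at $x_0$ for $i>I$. So every $x_i$ with $i>I$ is a critical point of $r$, which is impossible. We thus have

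**Proposition 4.** *Let LBP be $\mathcal D$-classical, and assume (H1) and (H2). Then one of the following holds for all $n\in\mathbb Z$.*

*(a) $c_n=Ce^{\gamma n}\sigma(wn+\alpha+\beta)/\sigma(wn+\alpha)$, where $\sigma(x)$ is a Weierstrass function, $\sin x$ or $x$.*

*(b) $(B_0+B_1x_n)c_{n+1}=(A_0+A_1x_n)c_n$, where $x_n=q^n$ or $x_n=n$, and $A_0B_1\neq A_1B_0$.*

*(c) $(1-\gamma q^n)(1-Bq^n)c_{n+1}=C(1-\gamma q^{n+1})(1-Aq^n)c_n$, where $\gamma=(A-B)/(1-q)$.*

Case (a) is the family of [1] with its degenerations. Case (b) consists of the moments of Pastro [13] and of Hendriksen and van Rossum [16], with their confluent limits. Generically, case (c) is a Christoffel transform of (b).

*Return to the unit circle.* Suppose now that both $c$ and $\tilde c$ come from positive measures.

In case (a), put $m_n=\sigma(wn)/\sigma(wn+\alpha)$, and let $c^{(j)}$ be given by (a) with $\beta+j\alpha$ in place of $\beta$. The Frobenius identity gives
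$$c_0^{(j)}c^{(j)}_{i-k}-c^{(j)}_ic^{(j)}_{-k}=K_j\,m_im_{-k}\,c^{(j+1)}_{i-k}.$$
For $j=0$ the left side is a positive definite matrix in $i,k\geq1$. So the numbers $t_k=m_{-k}/\bar m_k$ have a common argument. By Hermitian symmetry, $t_{k+l}/t_k$ is independent of $k$ for all large $l$. Hence $t_k=t\varrho^{2k}$ with $\varrho>0$. The sequences $\varrho^{-jn}c^{(j)}_n/c_0^{(j)}$ then satisfy (2.2), with $\varrho^nm_n$ in place of $\mu_n$. By induction they are all positive definite, because Schur complements of positive definite matrices are. So the measure is completely classical.

In cases (b) and (c), the subsystem $\mu W_{1,b}$ of $V_{0,b}$ has a base point at $x_0$, because $\mu_0=0$ and $c_0\ne0$. Hence $e_W\le e_V$, and so $e_W=e_V$. Thus $\tilde h=S^{-1}\tilde c/\tilde c$ has the same form as $h$, with the same $Z$ in case (c).

Let $y$ be a common zero of the $\mathbf c_i/\mathbf c_0$, $i>0$. By (8.1) it is also a common zero of the $\tilde{\mathbf c}_i/\tilde{\mathbf c}_0$. The map sending $k$ to the sequence $\overline{k(x_{-n})}$ replaces $i$ by $-i$ in both sets of ratios. These ratios generate $K$, so the map is an antilinear automorphism of $K$. Hence the two sets of ratios with $i<0$ also have a common zero.

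These two points determine $h$ up to a constant factor. In case (c), for example, they are $1/A$ and $q/B$. Therefore $\tilde c_n=C\epsilon^nc_n$, and $|\epsilon|=1$ by Hermitian symmetry. So $\mathcal D$ takes the polynomials to their rotations, and so does every power of $\mathcal D$. We obtain

**Proposition 5.** *Suppose that $\Phi_n$ and $\mathcal D\Phi_{n+1}/\mu_{n+1}$ are OPUC, and that (H1) and (H2) hold. Then the measure of the $\Phi_n$ is on the list of Proposition 3.*

We do not know whether Proposition 5 remains true without (H1) and (H2).

## References

[1] Tsujimoto S., Zhedanov A., Elliptic hypergeometric Laurent biorthogonal polynomials with a dense point spectrum on the unit circle, *SIGMA* **5** (2009), 033, arXiv:0809.2574.

[2] Zhedanov A., Elliptic polynomials orthogonal on the unit circle with a dense point spectrum, *Ramanujan J.* **19** (2009), arXiv:0711.4696.

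[3] Zhedanov A., An explicit example of polynomials orthogonal on the unit circle with a dense point spectrum generated by a geometric distribution, *SIGMA* **16** (2020), 140, arXiv:2010.10321.

[4] Marcellán F., Maroni P., Orthogonal polynomials on the unit circle and their derivatives, *Constr. Approx.* **7** (1991).

[5] Zhedanov A., The "classical" Laurent biorthogonal polynomials, *J. Comput. Appl. Math.* **98** (1998).

[6] Borrego-Morell J.A., The classification of orthogonal polynomials on the unit circle satisfying a linear second-order differential equation with varying polynomial coefficients, arXiv:2611.37189.

[7] Zhedanov A., Abstract "hypergeometric" orthogonal polynomials, arXiv:1401.6754.

[8] Zhedanov A., Umbral "classical" polynomials, arXiv:1403.4014.

[9] Braden H.W., Buchstaber V.M., The general analytic solution of a functional equation of addition type, *SIAM J. Math. Anal.* **28** (1997).

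[10] Matthes N., An algebraic characterization of the Kronecker function, arXiv:1806.04948.

[11] Bachoc C., Couvreur A., Zémor G., Towards a function field version of Freiman's theorem, *Algebr. Comb.* **1** (2018).

[12] Simon B., *Orthogonal polynomials on the unit circle*, Amer. Math. Soc., Providence, RI, 2005.

[13] Pastro P.I., Orthogonal polynomials and some $q$-beta integrals of Ramanujan, *J. Math. Anal. Appl.* **112** (1985).

[14] Sri Ranga A., Szegő polynomials from hypergeometric functions, *Proc. Amer. Math. Soc.* **138** (2010).

[15] Akhiezer N.I., *Elements of the theory of elliptic functions*, Amer. Math. Soc., Providence, RI, 1990.

[16] Hendriksen E., van Rossum H., Orthogonal Laurent polynomials, *Indag. Math.* **48** (1986).
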